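\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\greedy}{\textsc{Greedy}\xspace}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the pattern-avoidance bound\\ for the Greedy binary search tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\greedy is one of the two leading candidates for a dynamically optimal binary search tree. Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak [2015] proved that, from any initial tree, it serves a permutation of $n$ keys that avoids a pattern of size $k$ with cost $n2^{\alpha(n)^{O(k)}}$, where $\alpha$ is the inverse Ackermann function. Their proof reduces the claim to the upper bounds for generalized Davenport--Schinzel sequences. Those bounds, like the later improvement of the theorem, come from solving recurrences in several parameters.

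We give a proof from first principles, about two pages long, that uses no external theorem and solves no recurrence. To each node of a complete binary tree over the keys we attach one explicit partition of the keys into intervals. A pigeonhole argument shows that every large enough set of keys meets $3k$ parts of one of these partitions. On the other hand, at most $k$ accesses can each touch the same $3k$ parts. Counting the choices of parts gives the theorem, with explicit constants, and also for sequences with repeated keys.
\end{abstract}

\section{Introduction}

A binary search tree (BST) that restructures itself between accesses can serve some sequences much faster than a balanced tree. The dynamic optimality conjecture of Sleator and Tarjan~\cite{ST} asks for an online BST that exploits all such opportunities, up to a constant factor. Besides the splay tree, the main candidate is \greedy, proposed by Lucas~\cite{Lucas} and Munro~\cite{Munro} and made online by Demaine et al.~\cite{DHIKP}.

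Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak (CGKMS)~\cite{CGKMS} showed that \greedy has almost linear cost on every input that avoids a fixed pattern. Their argument has two parts. The first is a short observation which implies that the execution log of \greedy avoids a certain \emph{light} matrix, i.e.\ a $0$-$1$ matrix with a single one in each column. The second is the extremal bound for light matrices, which they quote from the theory of Davenport--Schinzel sequences~\cite{Nivasch,Pettie}. Nearly all of the difficulty lies in the second part. We keep the observation, and replace the rest by a direct count. Table~\ref{tab} compares the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.17\textwidth}|p{0.22\textwidth}|p{0.51\textwidth}|}
\hline
Proof & Bound & Ingredients, besides the observation of CGKMS\\
\hline\hline
CGKMS~\cite{CGKMS} & $n2^{\alpha(n)^{O(k)}}$\rule{0pt}{13pt} & Reduction from matrices to formation-free sequences; recurrences for these, solved by nested inductions; growth estimates for the resulting constants~\cite{Nivasch,Pettie}\\
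\hline
Chalermsook et al.~\cite{CPY} & $n2^{O(k^2)+(1+o(1))\alpha(n)}$\rule{0pt}{13pt} & The theorems of Marcus--Tardos~\cite{MT} and Geneson~\cite{Gen09}; a recurrence over a family of truncated patterns, solved by nested inductions\\
\hline
This paper & $n2^{\alpha(n)^{O(k)}}$\rule{0pt}{13pt} & One path in a binary tree; one pigeonhole induction; one convergent series\\
\hline
\end{tabular}
\caption{Analyses of \greedy, from an arbitrary initial tree, on permutations avoiding an arbitrary pattern of size $k$.}
\label{tab}
\end{table}

\subsection{Our results}

Write $[n]=\{1,\dots,n\}$. A sequence $X=(x_1,\dots,x_m)\in[n]^m$ \emph{contains} a permutation $\pi=(\pi_1,\dots,\pi_k)$ if some subsequence of $k$ distinct keys has the same relative order as $\pi$. If there is no such subsequence, $X$ \emph{avoids} $\pi$. We assume $n\ge4$, since on fewer keys every access costs at most $3$.

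\begin{theorem}\label{thm:main}
Let $X\in[n]^m$ avoid a permutation of size $k$, and let $\alpha=\alpha(n)$. From any initial tree, \greedy serves $X$ with cost at most
\[
2^{(\alpha+1)^{3k}}\bigl(m+4k(10\alpha)^{3k}\,n\bigr)\;\le\;(m+n)\,2^{\alpha(n)^{O(k)}}.
\]
\end{theorem}

The constant in $O(k)$ is absolute, so $k$ may depend on $n$. For permutations we have $m=n$, and we obtain the main theorem of CGKMS~\cite[Theorem~1.1]{CGKMS}. Preorder sequences avoid $(2,3,1)$, so their bound for the traversal conjecture follows too.

\begin{corollary}
From any initial tree, \greedy serves the preorder sequence of any BST on $[n]$ with cost $n2^{\alpha(n)^{O(1)}}$.
\end{corollary}

The same count proves the extremal bound for light matrices that CGKMS quote (Corollary~\ref{cor:light}). Our aim is simplicity, and we do not recover the sharper estimate of~\cite{CPY}.

\subsection{Overview of techniques}

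Call a collection of disjoint intervals of keys a \emph{comb}, and call the intervals its \emph{teeth}. Suppose that two different accesses both touch every tooth of a comb with $3k$ teeth. By the observation of CGKMS, the range of every three consecutive teeth receives an access in the meantime. If this happens $k$ times in succession, the input contains every pattern of size $k$. So each comb can be charged only $k$ times.

It then suffices to find almost linearly many combs such that every large set of keys meets all teeth of one of them. We take the combs from a complete binary tree over the keys. A node of height $h$ cuts the keys at the boundaries of $O(\alpha h)$ of its ancestors, whose heights are given by iterating the Ackermann functions on $h$. The number of combs at this node is polynomial in $h$, while the number of nodes of height $h$ decays exponentially. Hence the total is $n$ times a function of $\alpha$ and $k$. A large set of keys branches off some root-to-leaf path many times, and by pigeonhole the cuts of one node on that path separate $3k$ of the branches.

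\paragraph{Related work.}
Bounds of the form $n2^{\alpha(n)^{O(1)}}$ for generalized Davenport--Schinzel sequences are due to Klazar~\cite{Klazar}, and were sharpened by Nivasch~\cite{Nivasch} and Pettie~\cite{Pettie}. The bound for \greedy was improved for particular patterns in~\cite{CGJOPY}, and for all patterns in~\cite{CPY}. On inputs avoiding a fixed pattern the offline optimum is linear~\cite{BKO}, and linear cost is now achieved by online BSTs other than \greedy~\cite{CQW,DMWY}. The recent competitive ratios for \greedy~\cite{GPSW,Lewenstein} give cost $O(n\log\log n)$ on such inputs, which is weaker than Theorem~\ref{thm:main}.

Several ideas in our proof are borrowed. Lemma~\ref{lem:capture} is the capture gadget of CGKMS~\cite[Lemma~3.3(ii)]{CGKMS}, which we reprove, and Lemma~\ref{lem:rare} adapts their tensor product argument. The statement of our comb lemma is a variant, with weaker bounds, of the theorem of Alon et al.~\cite{AKNSS} on stabbing interval chains, which is proved by a recursive construction. Geneson~\cite{Gen15} found the connection between interval chains and formation-free sequences. Cutting rows into groups of a fixed size follows Nivasch~\cite{Nivasch}. The levels and marks in \S\,\ref{sec:comb} come from Tarjan's analysis of union-find~\cite{Tarjan}, in the form given in~\cite[\S\,21.4]{CLRS}, and the case $s=2$ of Lemma~\ref{lem:ladder} is essentially the key step of that analysis. What is new, to our knowledge, is that iterating this step along a path of a binary tree yields the combs explicitly, so that the recurrences can be dropped.

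\paragraph{Organization of the paper.}
Definitions are collected in \S\,\ref{sec:prelim}. In \S\,\ref{sec:greedy} we derive Theorem~\ref{thm:main} from the comb lemma, which is proved in \S\,\ref{sec:comb}. We close with two questions in \S\,\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\greedy in the geometric view.}
We use the model of~\cite{DHIKP,CGKMS}. A point $(b,t)$ records that key $b$ is touched at time $t$. The initial tree is encoded by a finite set of points with $t\le0$. Our proof allows this set to be arbitrary, and in particular empty.

At time $t=1,\dots,m$, \greedy inspects the points below row $t$. It touches the accessed key $x_t$. It touches a key $b\ne x_t$ exactly when column $b$ has a topmost point $(b,\tau)$, and no other point below row $t$ lies in the closed rectangle with corners $(b,\tau)$ and $(x_t,t)$. It then adds the point $(b,t)$ for every touched key $b$. Let $G_t\subseteq[n]$ be the set of keys touched at time $t$. The \emph{cost} is $\sum_{t=1}^m|G_t|$.

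\paragraph{The Ackermann function.}
Write $f^{(p)}$ for the $p$-fold iterate of $f$. As in~\cite{CLRS}, for integers $h\ge1$ let
\[
A_0(h)=h+1,\qquad A_{i+1}(h)=A_i^{(h+1)}(h),\qquad \alpha=\alpha(n)=\min\{i: A_i(1)\ge n\}.
\]
Each $A_i$ is increasing and satisfies $A_i(h)>h$. Since $A_0(1)=2$, $A_1(1)=3$ and $n\ge4$, we have $\alpha\ge2$. The other usual definitions change $\alpha$ by an additive constant, which does not affect the asymptotic form of the theorem.

\paragraph{Combs.}
An \emph{$s$-comb} is a collection of $s$ pairwise disjoint nonempty intervals of $[n]$, called \emph{teeth}. A set $K\subseteq[n]$ \emph{fills} the comb if every tooth contains a key of $K$.

\section{\greedy rarely fills a comb}\label{sec:greedy}

The theorem follows from two lemmas. The first contains all that we need about \greedy and the input. The second concerns only sets of integers.

\begin{lemma}\label{lem:rare}
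If $X$ avoids a permutation $\pi$ of size $k$, then each $3k$-comb is filled by $G_t$ for at most $k$ times $t\in[m]$.
\end{lemma}

\begin{lemma}[Comb lemma]\label{lem:comb}
For every $s\ge1$ there is a family $\cF$ of at most $4(10\alpha)^s n$ combs, each with $s$ teeth, such that every set of $2^{(\alpha+1)^s}$ keys from $[n]$ fills a comb of $\cF$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=3k$ and $L=2^{(\alpha+1)^s}$, and take $\cF$ from Lemma~\ref{lem:comb}. Cut each $G_t$ from left to right into \emph{groups} of exactly $L$ keys, leaving fewer than $L$ keys over. Charge every group to a comb of $\cF$ that it fills.

Two groups of the same $G_t$ cannot fill the same comb, because the left group would have a key in the last tooth and the right group a key in the first. By Lemma~\ref{lem:rare}, each comb is therefore charged at most $k$ times. So there are at most $k|\cF|$ groups, and
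\[
\sum_{t=1}^m|G_t|\;\le\;Lm+Lk|\cF|\;\le\;2^{(\alpha+1)^{3k}}\bigl(m+4k(10\alpha)^{3k}\,n\bigr).
\]
As $\alpha\ge2$, we have $(\alpha+1)^{3k}\le\alpha^{6k}$ and $4k(10\alpha)^{3k}=\alpha^{O(k)}$, which gives the asymptotic form.
\end{proof}

For Lemma~\ref{lem:rare} we use the following property of \greedy, observed by CGKMS.

\begin{lemma}\label{lem:capture}
Let $a<b<c$ and $1\le t<t'\le m$. If $a,c\in G_t$ and $b\in G_{t'}$, then $a<x_u<c$ for some time $u\in(t,t']$.
\end{lemma}

\begin{proof}
Let $u\in(t,t']$ be the first time after $t$ at which $b$ is touched. If $x_u=b$, we are done. Otherwise, the topmost point $(b,\tau)$ of column $b$ below row $u$ has $\tau\le t$. The rectangle with corners $(b,\tau)$ and $(x_u,u)$ contains $(a,t)$ if $x_u\le a$, and it contains $(c,t)$ if $x_u\ge c$. Since $b$ is touched at time $u$, neither case occurs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
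Let the teeth be $I_1,\dots,I_{3k}$ from left to right. For $r\in[k]$, let $J_r$ be the smallest interval containing $I_{3r-2}$, $I_{3r-1}$ and $I_{3r}$. Then $J_1,\dots,J_k$ are disjoint and ordered from left to right.

Suppose that the comb is filled at times $t_0<t_1<\dots<t_k$. For $j\in[k]$, put $r=\pi_j$ and choose
\[
a\in G_{t_{j-1}}\cap I_{3r-2},\qquad b\in G_{t_j}\cap I_{3r-1},\qquad c\in G_{t_{j-1}}\cap I_{3r}.
\]
Lemma~\ref{lem:capture} gives a time $u_j\in(t_{j-1},t_j]$ with $x_{u_j}\in J_{\pi_j}$. Thus $u_1<\dots<u_k$, and $(x_{u_1},\dots,x_{u_k})$ is an occurrence of $\pi$, a contradiction.
\end{proof}

\section{Comb lemma and an application}\label{sec:comb}

We first prove a pigeonhole statement about integers, and then apply it to heights in a binary tree.

\begin{definition}[Marks and ladders]
The \emph{marks} of an integer $h\ge1$ are the numbers
\[
A_i^{(p)}(h)\qquad\text{with } 0\le i<\alpha \text{ and } 1\le p\le h+1.
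\]
An \emph{$s$-ladder} is a sequence of positive integers $h<y_1<\dots<y_s$ such that, for every $1\le j<s$, the interval $(y_j,y_{j+1}]$ contains a mark of $h$.
\end{definition}

\begin{lemma}\label{lem:ladder}
For every $s\ge1$, every set of $(\alpha+1)^s$ integers from $[n-1]$ contains an $s$-ladder.
\end{lemma}

\begin{proof}
For $1\le h<y<n$, define the \emph{level} of the pair $(h,y)$ as the least $i\ge0$ with $y<A_{i+1}(h)$. Since $A_0(h)\le y<n\le A_\alpha(h)$, the level is one of the $\alpha$ numbers $0,\dots,\alpha-1$, and it satisfies
\[
A_i(h)\;\le\;y\;<\;A_{i+1}(h).
\]

We use induction on $s$. Any two positive integers form a $1$-ladder. Given $(\alpha+1)^{s+1}$ integers, sort them and cut the list into $\alpha+1$ runs of equal length. By induction, each run contains an $s$-ladder. Label this ladder by the level of the pair formed by its first and last terms. Two of the $\alpha+1$ ladders get the same label $i$, say
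\[
h<y_1<\dots<y_s\qquad\text{and}\qquad h'<y'_1<\dots<y'_s,\qquad\text{where } y_s<h'.
\]
Let $p$ be least such that $\mu=A_i^{(p)}(h)$ exceeds $y_s$. As $h<y_s<A_{i+1}(h)=A_i^{(h+1)}(h)$, we have $1\le p\le h+1$, so $\mu$ is a mark of $h$. By minimality $A_i^{(p-1)}(h)\le y_s$, and therefore
\[
y_s\;<\;\mu\;\le\;A_i(y_s)\;\le\;A_i(h')\;\le\;y'_s .
\]
Hence $h<y_1<\dots<y_s<y'_s$ is an $(s+1)$-ladder.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
Let $H=\lceil\log_2 n\rceil$, so that $H<n$ and $2^H<2n$. Take the complete binary tree with leaves $1,\dots,2^H$ from left to right, and identify each node with its interval of leaves. The leaves have height $1$ and the root has height $H+1$. There are $2^{H+1-h}<4n/2^h$ nodes of height $h$.

\medskip\noindent\emph{The family.}
For a node $v$ of height $h$, cut $[n]$ just before and just after every ancestor of $v$ whose height is a mark of $h$. This gives a partition $\cP_v$ of $[n]$ into at most $2\alpha(h+1)+1\le5\alpha h$ intervals. Let $\cF$ consist of all combs obtained by choosing a node $v$ and $s$ parts of $\cP_v$.

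\medskip\noindent\emph{Its size.}
We have $\binom{5\alpha h}{s}\le(5\alpha)^s h^s/s!\le(5\alpha)^s\binom{h+s-1}{s}$. The series $\sum_{h\ge1}\binom{h+s-1}{s}z^h=z/(1-z)^{s+1}$ equals $2^s$ at $z=1/2$. Hence
\[
|\cF|\;\le\;\sum_{h\ge1}\frac{4n}{2^h}\binom{5\alpha h}{s}\;\le\;4n\,(5\alpha)^s\,2^s\;=\;4(10\alpha)^s n .
\]

\medskip\noindent\emph{Every large set fills a comb.}
Let $K\subseteq[n]$ have $2^{(\alpha+1)^s}$ keys. Walk from the root to a leaf, always entering a child that holds at least half of the keys of $K$ in the current node. Let $v_y$ be the node of height $y$ on this path. Call $y\in[H]$ \emph{branching} if $v_{y+1}\setminus v_y$ contains a key of $K$. The step from $v_{y+1}$ to $v_y$ keeps at least half of the remaining keys, and it keeps all of them unless $y$ is branching. Only one key remains at the leaf, so at least $(\alpha+1)^s$ heights are branching.

By Lemma~\ref{lem:ladder}, the branching heights contain a ladder $h<y_1<\dots<y_s$. For each $j\in[s]$, pick a key $b_j\in K$ in $v_{y_j+1}\setminus v_{y_j}$. If $j<j'$, then some mark $\mu$ of $h$ satisfies $y_j+1\le\mu\le y_{j'}$, that is,
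\[
v_{y_j+1}\;\subseteq\;v_\mu\;\subseteq\;v_{y_{j'}} .
\]
So $v_\mu$ contains $b_j$ but not $b_{j'}$. Since $v_\mu$ is one of the ancestors used to define $\cP_{v_h}$, the two keys lie in different parts of $\cP_{v_h}$. The $s$ parts containing $b_1,\dots,b_s$ thus form a comb of $\cF$, and $K$ fills it.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\paragraph{Application: light matrices.}
The extremal bound quoted in~\cite[Lemma~2.6(ii)]{CGKMS} was not used above, but it follows from the same count.

\begin{corollary}\label{cor:light}
Let $P$ be a light matrix with $r$ rows and $s\ge2$ columns. Let $M$ be a $0$-$1$ matrix with $m$ rows and $n$ columns that avoids $P$, i.e.\ no submatrix of $M$ of the same shape as $P$ has a one wherever $P$ does. Then $M$ has at most $2^{(\alpha+1)^s}\bigl(m+4(r-1)(10\alpha)^s n\bigr)$ ones.
\end{corollary}

\begin{proof}
View each row of $M$ as a subset of $[n]$. Suppose that $r$ rows fill the same $s$-comb, and match them in order with the rows of $P$. If column $j$ of $P$ has its one in row $i$, choose a column of the $j$-th tooth in which the $i$-th of these rows has a one. The chosen rows and columns give an occurrence of $P$. So at most $r-1$ rows fill any $s$-comb, and the count in the proof of Theorem~\ref{thm:main} applies with at most $r-1$ charges per comb.
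\end{proof}

\section{Discussion and open questions}\label{sec:open}

Each part of the bound $2^{\alpha^{O(k)}}$ has a single source. The comb needs three teeth for each entry of the pattern, each tooth costs a factor $\alpha+1$ in the pigeonhole argument, and passing from a set of keys to a path costs one exponential.

Is there an equally short proof of the bound $n2^{O(k^2)+(1+o(1))\alpha(n)}$ of~\cite{CPY}? In view of the lower bounds for formation-free sequences~\cite{Pettie}, we expect that it would need more about \greedy than Lemma~\ref{lem:rare}.

Does \greedy have linear cost for every fixed pattern and every initial tree? By~\cite{BKO}, this would follow from its dynamic optimality. As far as we know, it is open even for preorder sequences.

\end{document}
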